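# Non-uniqueness for the transport–Stokes system just below $L^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a compactly supported probability density, lying in $L^p(\mathbb R^3)$ for every $p<3$, from which the unforced transport–Stokes system has a continuum of Lagrangian solutions. The exponent $3$ in the known uniqueness theory is therefore sharp. For data with $\|\rho_0\|_{L^p}\lesssim(3-p)^{-\gamma}$, we show that uniqueness holds if $\gamma\le1/3$ and can fail if $\gamma>2/3$.

## 1. Introduction

The transport–Stokes system in $\mathbb R^3$ is
$$\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad u=G*\rho,\qquad G(x)=-\frac1{8\pi}\Big(\frac{e_3}{|x|}+\frac{x_3\,x}{|x|^3}\Big).\tag{TS}$$
A solution is *Lagrangian* if $\rho(t,X(t,x))=\rho_0(x)$, where $X$ is the measure-preserving regular Lagrangian flow of $u$. Such solutions conserve all $L^p$ norms.

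### Previous results

Global well-posedness is due to Höfer [H] for regular data, and to Mecherbet [M] and Höfer–Schubert [HS] for bounded data. Mecherbet and Sueur [MS] proved it for probability densities in $L^p$, $p\ge3$. They asked whether renormalized or Lagrangian solutions extend it to lower regularity. Cobb [Cob] also treated signed data in $L^1\cap L^3$.

Inversi [I] proved that Lagrangian solutions exist for every $\rho_0\in L^1$. He proved uniqueness for $\rho_0\ge0$ with finite first moment and $\|\rho_0\|_p\le C\Theta(p)$ for $1\le p<3$, provided that
$$\omega_\Theta(s)=s\log(e/s)\,\Theta\Big(3-\frac1{\log(e/s)}\Big)$$
is concave and $\int_0^1ds/\omega_\Theta=\infty$. This allows logarithmic growth of $\Theta$, but no negative power of $3-p$. To my knowledge, no larger uniqueness class and no example of non-uniqueness have been published.

### New results

**Theorem A.** For every $\gamma>2/3$ there is a compactly supported probability density $\rho_0$, even in $x_1$ and in $x_2$ and bounded outside every neighbourhood of the origin, such that
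$$\|\rho_0\|_{p}\le C(3-p)^{-\gamma}\qquad(1\le p<3)$$
and the following holds. For every $T_0>0$, (TS) has a continuum of global Lagrangian solutions with datum $\rho_0$ that are pairwise distinct on $[0,T_0]$.

These solutions are also distributional and renormalized. In the other direction, we enlarge Inversi's class by a power of $3-p$ and remove his sign, moment and concavity assumptions.

**Theorem B.** Let $0\neq\rho_0\in L^1$, let $\rho_0^*$ be the decreasing rearrangement of $|\rho_0|$, and set
$$\omega(s)=\int_0^\infty\min(\tau^{-1/3},s\tau^{-2/3})\,\rho_0^*(\tau)\,d\tau .$$
If $\omega$ is finite and $\int_0^1ds/\omega=\infty$, the Lagrangian solution is unique. This applies if $\rho_0\in L^{3,\infty}$. It also applies if $\|\rho_0\|_p\le C(3-p)^{-1/3}\Theta(p)$ with $\int_0^1ds/\omega_\Theta=\infty$.

The range $1/3<\gamma\le2/3$ remains open.

### Idea of the construction

One part of the density, the *driver*, flows through a hyperbolic stagnation point and generates the strain that carries it. The strain rate $\Lambda(t)$ is not integrable at $t=0$. Perturbations of the driver grow at rate at most $\Lambda/8$ in a weighted norm.

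The other part is a sequence of thin *sheets* that reach the stagnation point one after another. Each sheet is displaced by its predecessor, and the strain amplifies the displacement. This cascade grows at rate about $\Lambda/4$, so it dominates the response of the driver and breaks the symmetry in $x_1$.

The accumulation of strain over many scales follows ideas of Bahouri–Chemin [BC], Kiselev–Šverák [KS] and Elgindi [E]. Cascades from a vanishing small-scale seed recently gave non-uniqueness for 2D Euler [Ch, Coi, HQSZ]. Those works use unstable vortex configurations, and our building blocks are different.

### Cited facts

We use two results on (TS).

* **(F1)** [MS, Theorems 2.1, 2.2]. Bounded, compactly supported, nonnegative data have unique global Lagrangian solutions with Lipschitz velocity. For uniformly bounded data of equal mass, the solutions depend continuously on the data in the 1-Wasserstein distance. Hence so do the flows.
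* **(F2)** [I, Corollary 2.3], based on [DL]. Distributional solutions in $L^\infty_t(L^1\cap L^p)$, $p\ge3/2$, are Lagrangian and renormalized.

We write $If(x)=\int|x-y|^{-2}f(y)\,dy$. We have $|\nabla^jG(x)|\le C|x|^{-1-j}$ for $j\le 2$, and
$$-\partial_iG_i(y)=\partial_iG_i(-y)=\frac{y_3}{8\pi|y|^3}\Big(1-\frac{3y_i^2}{|y|^2}\Big),\qquad i=1,2.\tag{1}$$

## 2. Proof of Theorem B

We use the Lagrangian argument of [CS, I] with a sharper kernel estimate. Put $s=|x-x'|$ and $m_s(z)=\min(|z|^{-1},s|z|^{-2})$. Then
$$|G(x-y)-G(x'-y)|\le Cm_s(x-y)+Cm_s(x'-y).$$
For any Lagrangian solution, the Hardy–Littlewood rearrangement inequality shows that $u$ is bounded and that
$$\int|G(x-y)-G(x'-y)|\,|\rho(t,y)|\,dy\le C\omega(|x-x'|).\tag{2}$$

Let $X,X'$ be the flows of two solutions. Set $d(t)=\|\rho_0\|_1^{-1}\int|X-X'||\rho_0|$, which is finite. Write $u(x)=\int G(x-X(y))\rho_0(y)\,dy$, and likewise for $u'$. In the difference
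$$G(X(x)-X(y))-G(X'(x)-X'(y)),$$
add and subtract $G(X'(x)-X(y))$. Apply (2) in $y$ to the first resulting difference and in $x$ to the second. Since $\omega$ is concave, Jensen's inequality gives $d(t)\le C\int_0^t\omega(d)$. Osgood's lemma gives $d=0$.

If $\rho_0^*\le C\tau^{-1/3}$, then $\omega(s)\le Cs\log(e/s)$ for $s\le1$.

For $2\le p<3$, Hölder's inequality gives
$$\omega(s)\le s^{2-3/p}\Big(\frac3{3-p'}+\frac3{2p'-3}\Big)^{1/p'}\|\rho_0\|_p\le Cs^{2-3/p}(3-p)^{-2/3}\|\rho_0\|_p .$$
Under the last hypothesis of the theorem, the choice $p=3-1/\log(e/s)$ yields $\omega\le C\omega_\Theta$ on $(0,1]$. ∎

## 3. A class of hyperbolic fields

### Parameters

Fix $\beta\in(1,2]$ with $\beta-\frac13\le\gamma$, and put $K=10^5$, $g=K^{-3}$. We choose further parameters in the order
$$\kappa,\quad\eta,\quad L,\quad Q,\quad\varepsilon,\quad\delta,\quad T .$$
Here $L,Q$ are large and the others are small, each depending on $\beta$, $K$ and its predecessors. Constants are absolute unless indicated otherwise. None depends on the indices $m,n$ below.

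Let $r_0=e^{-\beta/\delta}$. For $s\le r_0$ put
$$\lambda(s)=(\log 1/s)^\beta,\qquad b(s)=-s\lambda'(s)=\beta(\log1/s)^{\beta-1},$$
and extend both functions as constants for $s\ge r_0$. Write $\lambda_0=\lambda(r_0)$. Then $1\le b\le\delta\lambda$. Both functions are nonincreasing, while $s^\delta\lambda$ and $s^\delta b$ are nondecreasing.

Define
$$R(t)=\exp\big(-(g(\beta-1)t)^{-1/(\beta-1)}\big),\qquad \Lambda(t,x)=\lambda(\max(|x|,R(t))),\qquad\Lambda(t)=\Lambda(t,0).$$
Then $\dot R=g\Lambda(t)R$. We take $T\le1$ so small that $\lambda_0T\le\varepsilon$ and $\lambda_0\le\varepsilon\Lambda(T)$.

Define times $t_n$, for integers $n\le1$, by $t_1=T$ and $R_{n+1}=R_n^{1-gK}$, where $R_n=R(t_n)$. Then $t_n\downarrow0$ as $n\to-\infty$. Put $\sigma_n(t)=\int_{t_n}^t\Lambda(\tau)\,d\tau$, so that
$$\sigma_n(t_{n+1})=K\log(1/R_n).$$
Define $t_n^\pm$ by $\sigma_n(t_n^\pm)=\pm50\log(1/R_n)$. We call $[t_n^-,t_n^+]$ the $n$-th *window* and $[t_n^-,t_{n+1}^-]$ the $n$-th *stage*.

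Since $T$ is chosen last, constants and powers of $\log(1/R_n)$ are absorbed by arbitrarily small negative powers of $R_n$. We write $f\approx f'$ if $R_n^{1/100}\le f/f'\le R_n^{-1/100}$.

### The class

Fix an integer $m<0$ and let $J=[t_{m-1},T]$. Until Section 7 all times lie in $J$.

Let $\mathcal V$ consist of the divergence-free fields $v\in C(J;C^1_{\rm loc})$ that vanish at $x=0$, commute with the reflections $x_1\mapsto-x_1$ and $x_2\mapsto-x_2$, and satisfy
$$|\partial_1v_1-\Lambda(t,x)+\lambda_0|\le\eta\Lambda(t,x),\qquad|\partial_2v_2|\le\eta^2\Lambda(t,x),\tag{V1}$$
$$|\nabla v(t,x)-\nabla v(t,x')|\le\varepsilon\Lambda(t,x)\quad\text{for }|x|/2\le|x'|\le|x|.\tag{V2}$$
This set is closed and convex. It contains $(\partial_3,0,-\partial_1)(x_1x_3f)$, where $f$ is a mollification of $\Lambda(t,x)-\lambda_0$ at unit scale in $\log|x|$.

For $v\in\mathcal V$, symmetry makes $D(t,s)=\nabla v(t,se_3)$ diagonal. We denote its entries by $D_i$.

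**Lemma 1.** Let $v\in\mathcal V$. Then $|v|\le C\lambda(|x|)|x|$. There is a function $H(t,x_1,x_2)$, even in $x_1$ and $x_2$, zero at the origin and $C\varepsilon$-Lipschitz in space, with the following property. Put $\zeta=x_3-H$ and $z=(x_1,x_2,\zeta)$. Along every trajectory $X$ of $v$,
$$\dot z_i=\big(D_i(t,|X|)+O(\varepsilon\Lambda(t,X))\big)z_i .\tag{3}$$

*Proof.* Iterating (V2) gives
$$|\nabla v(t,y)-D(t,|x|)|\le C\varepsilon\Lambda(t,x)(|x|/|y|)^{1/2}\qquad(0<|y|\le2|x|).$$
Integrating along a segment, we get for $|x'|\le2|x|$
$$v(t,x)-v(t,x')=D(t,|x|)(x-x')+O(\varepsilon\Lambda(t,x)|x-x'|).\tag{4}$$
The choice $x'=0$ bounds $|v|$. Taking for $x'$ the projection of $x$ on $\{x_i=0\}$ gives (3) for $i=1,2$.

Let $\Sigma_t$ be the image of the plane $\{x_3=0\}$ under the flow from time $t_{m-1}$. Take two trajectories in $\Sigma_t$, and let $\theta$ be the absolute slope of the chord joining them. While $\theta\le1$, (4) and (V1) give
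$$\dot\theta\le(\lambda_0-\Lambda/2)\theta+C\varepsilon\Lambda,$$
with $\Lambda$ evaluated at the point farther from the origin. Hence $\theta\le C\varepsilon$.

The horizontal projection of the flow of the plane is therefore an injective, proper, continuous map of $\mathbb R^2$, and so it is onto. Thus $\Sigma_t$ is the graph of a function $H$ with the stated properties. To get (3) for $i=3$, compare $X$ with the trajectory in $\Sigma_t$ that has the same horizontal position at time $t$, and use (4). ∎

The map $x\mapsto z$ preserves volume and is $(1+C\varepsilon)$-bi-Lipschitz. By (3) and (V1), with $\Lambda=\Lambda(t,X)$,
$$\begin{gathered}\tfrac d{dt}\big(\log|X_1|,\log|\zeta|\big)=(\Lambda-\lambda_0)(1,-1)+O(\eta\Lambda),\\ \tfrac d{dt}\log|X_2|=O(\eta^2\Lambda),\qquad \tfrac d{dt}\log|X_1\zeta|=O(\eta^2\Lambda).\end{gathered}\tag{5}$$
A trajectory that meets the ball $B_{r_0}$ stays in $B_{Cr_0}\subset B_{1/2}$. All mass will be placed on such trajectories.

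## 4. The symmetric solution

Given $v\in\mathcal V$, we define a density that is constant along the trajectories of $v$.

### The driver

On a trajectory with $X_1\ne0$ and $\zeta>0$, write
$$|X_1|=re^{k},\qquad\zeta=re^{-k}.$$
By (5), $k+\lambda_0t$ increases at rate $(1+O(\eta))\Lambda(t,X)$. Let $t_*$ be the unique minimizer of $|k+\lambda_0t|$ in $J$, and let $r_*,X_*$ be the values of $r,X$ at $t_*$. At every time,
$$\Big|\int_{t_*}^t\Lambda(\tau,X)\,d\tau\Big|\le2|k|+1,\qquad|\log(r/r_*)|\le C\eta^2(|k|+1).\tag{6}$$

Fix a smooth $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$. On such a trajectory set
$$\rho^D=\frac{b(r_*)}{c_0r_*}\,\chi\Big(\frac{R(t_*)}{r_*}\Big)\chi\Big(\frac{|X_*|}{Qr_*}\Big)\chi\Big(\frac{|X_*|}{r_0}\Big),\qquad c_0=\frac1{2\pi}\int_{\mathbb R}\frac{\sinh k\,\sinh2k}{\cosh^22k}\,dk>0 .$$
On all other trajectories set $\rho^D=0$.

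**Lemma 2.** Wherever $\rho^D(t,x)>0$,
$$R(t)/2\le|x|\le C_Qre^{|k|},\qquad|x_1|\ge c_Q\max(R(t),|x_2|)^3,\tag{7}$$
$$\rho^D\le C\frac{b(r)}re^{|k|/4},\qquad\rho^D\le C_Q\,\delta\Lambda(t,x)\frac{e^{|k|/50}}{\max(r,|x_2|)}.\tag{8}$$
Moreover $\|\rho^D(t)\|_p\le C'(3-p)^{1/3-\beta}$ for $1\le p<3$, where $C'$ depends only on the parameters.

*Proof.* By (5) and (6), $|x_2|\le CQr_*e^{C\eta^2|k|}$. This gives the upper bound on $|x|$.

Since $e^{|k|}\le1/r$, we also have $r_*+|x_2|\le C_Qr^{0.9}$, while $|x_1|\ge r^2$. Hence $|x_1|\ge c_Q\max(r_*,|x_2|)^3$. Also $|x|\ge r_*/2$ by (6). For $t\le t_*$ we have $r_*\ge R(t)$, and (7) follows.

For $t>t_*$ we have $k\ge-\varepsilon$ on $[t_*,t]$. So $|X|\le C_Q|X_1|$ there, and $|X_1(t_*)|\ge R(t_*)/2$. Whenever $|X_1|\le R$, we have $\Lambda(t,X)\ge C_Q^{-\delta}\Lambda(t)$, so $|X_1|/R$ increases. Thus $|X_1|\ge R/2$ persists, and (7) holds in this case too.

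The bounds (8) follow from (6), the bound on $|x_2|$, the slow variation of $b$, and
$$b(r_*)\le\delta\lambda(r_*)\le C_Q\delta\Lambda(t,x)e^{2\delta|k|}.$$

Now consider the driver trajectories with $s\le r_*\le2s$. They satisfy $R(t_*)\le2s$, so
$$t_*\le C'\log(1/s)/\lambda(s),\qquad|X_*|\le2Qs.\tag{9}$$
Each lies in $B_{C_Qs}$ at all times within $1/\lambda(s)$ of $t_*$. Split the range of $t_*$ into intervals of that length. By incompressibility, these trajectories occupy a volume at most $C's^3\log(1/s)$. Summing over $s=2^{-i}$ gives
$$\|\rho^D\|_p^p\le C'\sum_{i\ge1}i^{3\beta-2}2^{-i(3-p)}\le C'(3-p)^{1-3\beta}.$$
Since $(3-p)^{1/3-1/p}$ is bounded, the last claim follows. ∎

From (7) and (8) we also get
$$\rho^D\le C_Q\,\delta\Lambda(t,x)\,|x|^{-0.49}\big(|x_1|^{-0.51}+|\zeta|^{-0.51}\big).\tag{10}$$

### The sheets

Put $a_n=R_n^{100}$ and $h_n=R_n^{-K/4}$. For $m-1\le n\le-1$, let $S_n$ be the set of trajectories for which
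$$\frac{|X_2(t_n)|}{a_n},\quad\frac{\zeta(t_n)}{a_n},\quad\frac{|X_1(t_{n+1})|}{\kappa a_{n+1}}\quad\text{all lie in }[1,1+\kappa].$$
Set $\rho_n=h_n\mathbf 1_{S_n}$.

**Lemma 3.** Let $X\in S_n$.

(a) On $[t_n^-,t_{n+1}^+]$ we have $|X_1|\approx R_n^{K+100}e^{\sigma_n}$, $\ \zeta\approx R_n^{100}e^{-\sigma_n}$ and $|X_2|=a_nR_n^{O(\eta K)}$.

(b) For $t\le t_n^-$ we have $\int_t^{t_n^-}\Lambda(\tau,X)\,d\tau\le60\log(1/R_n)$, $\ \zeta\ge R_n^{51}$, $\ |X_2|\approx a_n$ and $|X_1|\ge R_n^{2K}$.

(c) For $t\ge t_{n+1}^+$ we have $|X_1|\ge R(t)^{51}$. For $t\notin(t_{n-1}^+,t_{n+2}^-)$ we have $|X|\ge R(t)/4$.

*Proof.* By (5), up to a factor $e^{\varepsilon}$, $|X_1|$ increases and $\zeta$ decreases. Also $|X_2|$ changes by a factor $R_n^{O(\eta K)}$ on the interval in (a). Hence $|X|<R(t)$ on $[t_n,t_{n+1}]$, so $\Lambda(t,X)=\Lambda(t)$ there. Integrating (5) gives (a) on that interval. It extends to $[t_n^-,t_{n+1}^+]$ by continuity, because the formulas imply $|X|\le R_n^{49}$.

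For (b), the integral is bounded because $\zeta\le1$ and $\zeta(t_n^-)\approx R_n^{50}$. The remaining bounds follow from (5), as does $|X_1|+|X_2|\le\zeta/2$.

For $t\ge t_{n+1}^+$ we have $|X_2|+\zeta\le R(t)^{99}$, since $\eta\ll g$. So whenever $|X_1|\le R/2$ we have $|X|\le R$, and then $|X_1|/R$ and $|X_1|/R^{51}$ grow at rate at least $\Lambda(t)/2$. Likewise, backward in time from $t_n^-$, the ratio $\zeta/R$ grows at rate at least $\Lambda(t)/2$ whenever $\zeta\le R/2$. The integral of $\Lambda(t)$ over each of $[t_{n-1}^+,t_n^-]$ and $[t_{n+1}^+,t_{n+2}^-]$ exceeds $\frac K2\log(1/R_n)$. This gives (c). ∎

By (a), $S_n$ has volume at most $R_n^K$. Hence $\|\rho_n\|_{7/2}\le R_n^{K/28}$, and Hölder's inequality gives
$$\|\rho_n\|_{7/2}+\|I\rho_n\|_\infty\le R_n^{3500}.\tag{11}$$
Set $\rho[v]=\rho^D+\sum_n\rho_n$. Lemmas 2 and 3 give
$$|x_1|\ge R(t)^{2K}\quad\text{wherever }\rho[v]>0.\tag{12}$$

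### The fixed point

**Proposition 4.** The map $\mathcal Tv=G*\rho[v]-(G*\rho[v])(t,0)$ has a fixed point in $\mathcal V$.

*Proof.* The field $\mathcal Tv$ is divergence-free, has the required symmetries, and vanishes at the origin.

*Step 1: reduction.* Put
$$M(t,s)=\int_{|y|>2s}\nabla G(-y)\rho^D(t,y)\,dy .$$
By (10), the part $f$ of $\rho^D$ in a shell $s<|y|<2s$ satisfies
$$\|If\|_\infty+s^{-2}\|f\|_1\le C_Q\delta\Lambda(t,s).$$
Sum over dyadic shells, using $|\nabla G(x-y)-\nabla G(-y)|\le C|x||y|^{-3}$ for $|y|>2|x|$. By (11), the sheets contribute at most $1\le\delta\Lambda$ to the gradient. We obtain
$$|\nabla\mathcal Tv(t,x)-M(t,|x|)|\le C_Q\delta\Lambda(t,x).$$
The shell bound also controls the variation of $M$ over a dyadic interval. So (V2) holds for small $\delta$. For (V1) it suffices to show, with $\Lambda=\Lambda(t,s)$, that
$$|M_{11}-\Lambda+\lambda_0|\le\eta\Lambda/2,\qquad|M_{22}|\le\eta^2\Lambda/2.\tag{13}$$

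*Step 2: the driver is nearly independent of $x_2$.* Use the coordinates $z=r(\pm e^k,l,e^{-k})$. Consider a point at time $t$ with
$$|k|,|l|\le L,\qquad C_L^2R(t)\le r\le r_0/C_L^2,\tag{14}$$
where $C_L$ is large. Let $J'\subset J$ be the set of $t'$ with $|\int_t^{t'}\Lambda(\tau,r)\,d\tau|\le4L+2$.

By (5) and continuity, $|X|$ and $\sqrt{|X_1|\zeta}$ stay within a factor $C_L$ of $r$ on $J'$, and $\Lambda(\tau,X)/\Lambda(\tau,r)\in[\frac12,2]$ there. Then (6) gives $t_*\in J'$.

Whenever $R(\tau)\ge r/C_L^2$ we have $\Lambda(\tau)\le2\Lambda(\tau,r)$. Hence
$$R(t_*)\le e^{g(8L+4)}r/C_L^2\le r_*/2 .$$
If $Q\ge2C_L^2$, all three cutoffs therefore equal $1$. By (6),
$$\rho^D=\frac{b(r)}{c_0r}\big(1+O(\eta^2e^{|k|/4})\big).\tag{15}$$

Compare this trajectory with the one that has the same $r,k$ at time $t$ and has $l=0$. By (3) and (V2), their values of $\log|X_1|$ and of $\log\zeta$ differ by $O_L(\varepsilon)$ on $J'$. So their times $t_*$ differ by $O_L(\varepsilon)$ in the clock $\int\Lambda(\tau,r)\,d\tau$, and their values of $\log r_*$ differ by $O_L(\varepsilon)$. Thus
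$$\rho^D(t,r,k,l)=\rho^D(t,r,k,0)\,(1+O_L(\varepsilon)).\tag{16}$$

*Step 3: the strain.* We have $dy=2r^2\,dr\,dk\,dl$. Put $N=(2\cosh2k+l^2)^{1/2}$. For fixed $k,l$, (8) and the bounds $R/2\le|y|\le Cr_0$ give
$$\int\mathbf 1_{|y|>2s}\,\rho^D\,dr\le CN^{1/2}\Lambda(t,s),$$
with $C$ independent of $Q$. Also $r^2|\nabla G|\le CN^{-2}$, and $N^{-3/2}$ is integrable in $(k,l)$. We may therefore make three changes in $M$:

* replace $\nabla G(-y)$ by $\nabla G(-z)$, with error $O(\varepsilon\Lambda)$;
* restrict to $|k|,|l|\le L$, with error $o(1)\Lambda$ as $L\to\infty$;
* restrict to $C_L^2\max(s,R)\le r\le r_0/C_L^2$, with error $O_L(\delta\Lambda)$.

By (1), what remains of $M_{ii}$ is $\iiint\mathcal K_i\,\rho^D\,dr\,dk\,dl$ over this region, where
$$\mathcal K_1=\frac{e^{-k}}{2\pi N^3}\Big(1-\frac{3e^{2k}}{N^2}\Big),\qquad\mathcal K_2=\frac{e^{-k}}{2\pi}\,\partial_l\Big(\frac l{N^3}\Big).$$
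Direct integration gives
$$\int_{\mathbb R}\mathcal K_1\,dl=-\frac{e^{-k}\sinh2k}{2\pi\cosh^22k},\qquad\iint_{\mathbb R^2}\mathcal K_1=c_0,\qquad\int_{\mathbb R}\mathcal K_2\,dl=0 .$$
The integral of $b(r)/r$ over the remaining range of $r$ is $\Lambda-\lambda_0+O_L(\delta\Lambda)$, also when that range is empty. Using (15) for $i=1$ and (16) for $i=2$, we find
$$|M_{11}-\Lambda+\lambda_0|\le\big(C\eta^2+o(1)+O_L(\varepsilon)\big)\Lambda,\qquad|M_{22}|\le\big(o(1)+O_L(\varepsilon)\big)\Lambda .$$
Our order of parameters now gives (13). So $\mathcal T$ maps $\mathcal V$ into itself.

*Step 4: compactness and continuity.* For fixed $m$, the densities $\rho[v]$ are uniformly bounded, supported in $B_1$, and transported with bounded speed. So $\mathcal Tv$ is bounded in $C^{1,1/2}_x$ and uniformly Lipschitz in time. Hence $\mathcal T(\mathcal V)$ is relatively compact in $C(J;C^1_{\rm loc})$.

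If $v_j\to v$, the flows and the graphs $H$ converge locally uniformly, and the unique minimizers $t_*$ converge. Thus $\rho[v_j](t)\to\rho[v](t)$ almost everywhere, for every $t$. So $\mathcal T$ is continuous, and the Schauder–Tychonoff theorem applies. ∎

## 5. Perturbing the symmetric solution

Let $v$ be a fixed point and $\rho=\rho[v]$. Put
$$x^0(t)=\int_{t_m^-}^t(G*\rho)(\tau,0)\,d\tau\in\mathbb Re_3 .$$
Then $\rho(t,x-x^0(t))$ solves (TS).

At time $t_m^-$, translate the component $\rho_{m-1}$ by $\mu e_1$, where $\mu\ge0$, and leave the other components unchanged. Let $\tilde\rho$ be the solution with this datum given by (F1).

We label the particles of each component separately and regard $\rho$ as a measure on particles. If the particle $X$ has position $\tilde X$ in the new solution, put $\xi=\tilde X-x^0-X$. Then
$$\dot\xi=\nabla v(t,X)\xi+U(X)+\mathcal N,\qquad U(x)=-\int\nabla G(x-Y)\,\xi(Y)\,d\rho(Y),\tag{17}$$
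where
$$\mathcal N=\int\big[G(\tilde X-\tilde Y)-G(X-Y)-\nabla G(X-Y)(\xi(X)-\xi(Y))\big]\,d\rho(Y).$$
Set
$$q=\frac{\xi}{|X_1|},\quad\Psi=\sup|q|,\quad\nu=\sup|\mathcal N|,\quad W=\int|\xi|\,d\rho,\quad W_n=\int|\xi|\,d\rho_n .$$
Note that $|\xi|\le\Psi$. Differential inequalities below are understood in integrated form.

The first term in (17) increases $\log|\xi|$ at rate at most $\Lambda(t,X)-\lambda_0+C\eta\Lambda(t,X)$. By (5),
$$\tfrac d{dt}|q|\le C\eta\Lambda(t,X)|q|+(|U|+\nu)/|X_1|.\tag{18}$$

**Lemma 5 (nonlinear error).** We have $\nu\le CR(t)^{-1}\Psi^{8/7}$. While $\Psi\le R(t)^{15K}$,
$$\dot\Psi\le C\eta\Lambda(t)\Psi+CR(t)^{-32K}W.$$

*Proof.* By (7), (10) and (11), the $L^{7/4}$ norms of the components on any ball of radius $s$ sum to at most $CR^{-1}s^{6/7}$. Such a ball therefore has mass at most $CR^{-1}s^{15/7}$.

Where $|X-Y|>4\Psi$, the integrand of $\mathcal N$ is at most $C\Psi^2|X-Y|^{-3}$. Elsewhere it is at most
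$$C\Psi|X-Y|^{-2}+C|\tilde X-\tilde Y|^{-1},\qquad\text{with }|\tilde X-\tilde Y|\le6\Psi .$$
The mass bound handles the terms in $|X-Y|$. For the last term, the map $Y\mapsto\tilde Y$ preserves volume on each component. Hölder's inequality with exponents $\frac74,\frac73$ then gives $CR^{-1}\Psi^{6/7}\Psi^{2/7}$.

The mass bound also gives $|U|\le Cs^{-2}W+CR^{-1}s^{1/7}\Psi$ for every $s>0$. Take $s=R^{15K}$ and use (12) and (18). ∎

On stage $n$, we weight every component other than $\rho_n$ as follows:
$$w=\begin{cases}|X_1|^{-0.9}\,|X_2|^{-0.01}\,\zeta^{-0.01}&\text{on the driver},\\ R_j^{-400}\,\zeta&\text{on }S_j,\ j>n,\\ R_j^{-3}/|X_1|&\text{on }S_j,\ j<n.\end{cases}$$
Put $Z_n=\int w|\xi|\,d(\rho-\rho_n)$.

**Lemma 6 (slow growth away from the active sheet).** On stage $n$ we have $W\le Z_n+W_n$ and
$$\dot Z_n\le\tfrac18\Lambda(t)Z_n+R_n^{-4}(W_n+\nu),\qquad\dot W_n\le2\Lambda(t)W_n+R_n^4Z_n+\nu .$$

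*Proof.* Write the driver's weight as $w^D=\prod|z_i|^{-\alpha_i}$, with $\alpha=(0.9,0.01,0.01)$. We first prove that
$$I(w\rho^D)(x)\le C_Q\delta\Lambda(t)\min\big(w^D(x),\ \max(R(t),|x_2|)^{-3}\big).\tag{19}$$

By (8),
$$\rho^D\le C_Q\delta\Lambda(t)\sum_\vartheta\prod_i|z_i|^{-\vartheta_i},$$
where $\vartheta$ runs over $(0.04,0.9,0.06)$ and $(0.06,0.9,0.04)$. Since $\sum_i\vartheta_i=1$, we have $|z-z'|^{-2}\le\prod_i|z_i-z_i'|^{\vartheta_i-1}$. Since $\alpha_i,\vartheta_i>0$ and $\alpha_i+\vartheta_i<1$,
$$\int_{\mathbb R}|z_i-s|^{\vartheta_i-1}|s|^{-\alpha_i-\vartheta_i}\,ds=C|z_i|^{-\alpha_i}.$$
This proves the first bound in (19).

For the second bound, put $\ell=\max(R,|x_2|)$. Driver mass farther than $\ell/2$ from $x$ contributes at most $C_Q\delta\Lambda\ell^{-2}$, because the monomials are integrable on $B_1$. This suffices for $x\in B_1$, the only case we use. Within distance $\ell/2$ of $x$, (7) gives $|z_1|\ge c_Q\ell^3$, so
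$$w\rho^D\le C_Q\delta\Lambda\,\ell^{-3}|z_2|^{-0.91}|z_3|^{-0.07}.$$
The last monomial has integral at most $Cs^{2.02}$ over any ball of radius $s$. This proves (19) in $B_1$.

On $S_j$ with $j\ne n$, Lemma 3 gives
$$\max(R(t),|X_2|)^{-3}\le w\le R_j^{-400}.$$
Hence $w\ge1$ on every weighted component, which gives $W\le Z_n+W_n$. By (11), $\sum_{j\ne n}I(w\rho_j)\le1$.

Therefore $V=I(w(\rho-\rho_n))$ satisfies $V\le C_Q\delta\Lambda(t)w$ on the weighted components, and $V\le R_n^{-7/2}$ throughout $B_1$. By Fubini's theorem,
$$\int w\,(|U|+\nu)\,d(\rho-\rho_n)\le C\int V|\xi|\,d\rho+V(0)\,\nu\le C_Q\delta\Lambda Z_n+R_n^{-4}(W_n+\nu).$$

By (5), the variation of $w$ and the term $\nabla v\,\xi$ together increase $w|\xi|$ at rate at most $(0.11+C\eta)\Lambda(t)$ on the driver, and at most $C\eta\Lambda(t)$ on the sheets. This proves the inequality for $Z_n$. The inequality for $W_n$ follows from (11) and (17). ∎

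### The flow near the origin

The driver vanishes in $B_{R(t)/2}$. By (11) and the Calderón–Zygmund and Morrey inequalities, the velocity gradient of the sheets is bounded in $C^{1/7}$. Thus, for $t\in[t_{n-1},t_{n+1}]$,
$$|\nabla v(t,x)-D(t,0)|\le R_n^6\qquad\text{if }|x|\le R_n^{49}.$$
Write $q'=(q_2,q_3)$. Trajectories in this ball satisfy
$$\dot X_1=\big(D_1(t,0)+O(R_n^6)\big)X_1,\tag{20}$$
$$\dot q_1=O(R_n^6|q|)+\frac{U_1+\mathcal N_1}{|X_1|},\qquad\frac d{dt}|q'|\le-\frac{\Lambda(t)}2|q'|+CR_n^6|q|+\frac{|U|+\nu}{|X_1|}.\tag{21}$$

By (20), for each admissible $(x_2,\zeta)$, the values of $|x_1|$ on $S_n$ at time $t_n$ form a set of logarithmic measure comparable to $\kappa$. Hence
$$\Gamma_n:=\int\frac{d\rho_n}{|X_1(t_n)|}\asymp\kappa^3a_n^2h_n,\qquad\|\rho_n\|_1\ge R_n^{3K/4+301}.\tag{22}$$

Let $\varphi(\sigma)=e^{-\sigma}(1+e^{-2\sigma})^{-3/2}$. Its integral over $\mathbb R$ is $1$.

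**Lemma 7 (the encounter of two sheets).** There is $\psi\ge0$ with $\int_{\mathbb R}\psi\le\frac1{100}$ such that, on window $n$, for all $X\in S_n$ and $Y\in S_{n-1}$,
$$|X-Y|\ge c\kappa a_ne^{|\sigma_n|/2},\qquad\big|8\pi a_n^2\,\partial_1G_1(X-Y)+\varphi(\sigma_n)\big|\le\psi(\sigma_n).$$

*Proof.* Write $\sigma=\sigma_n$ and $d=X-Y$. On the window, $|X_1|$ and $\zeta(Y)$ are at most $R_n^K$. For $\sigma\le0$ we have $\zeta(X)\ge a_ne^{|\sigma|/2}$. For $\sigma\ge0$ we have $|Y_1|\ge\kappa a_ne^{\sigma/2}$. This gives the first bound.

By Lemma 3(a), $|Y_2|/a_n\le R_{n-1}^{(100g-C\eta)K}$, which tends to $0$ with $T$. So on any bounded range of $\sigma$, (5) gives
$$a_n^{-1}(|d_1|,|d_2|,d_3)=(\kappa\theta_1e^{\sigma},\ \theta_2,\ \theta_3e^{-\sigma})+o(1),\qquad\theta_i\in[1,1+\kappa].$$
The error is uniformly as small as we wish once $\eta$ and the later parameters are small.

By (1), the value of $-8\pi\partial_1G_1$ at the vector $(\kappa\theta_1e^{\sigma},\theta_2,\theta_3e^{-\sigma})$ is bounded in absolute value by $C\varphi(\sigma)$. As $\kappa\to0$ it tends to $\varphi(\sigma)$, uniformly in the $\theta_i$. By dominated convergence, we can fix $\kappa$ so that the supremum of this error over the $\theta_i$ has integral less than $\frac1{200}$.

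By the first bound, large values of $|\sigma|$ are controlled by $C\kappa^{-2}e^{-|\sigma|}$. Choosing $\eta$ and the later parameters small completes the proof. ∎

## 6. The cascade

Define
$$P_n=\int q_1\,d\rho_n,\quad F_n=\int|q_1|\,d\rho_n,\quad F_n'=\int|q'|\,d\rho_n,\quad E_n=F_n+F_n' .$$
The amplitude entering stage $n$ is $A_n=P_{n-1}(t_n^-)$. Let $(\mathrm H_n)$ be the statement that $A_n>0$ and

1. $F_{n-1}(t_n^-)\le2A_n$ and $F'_{n-1}(t_n^-)\le R_nA_n$;
2. $Z_{n-1}(t_n^-)+\sup_{[t_m^-,t_n^-]}(W+\nu)\le R_n^{140}A_n$;
3. $\Psi(t_n^-)\le R_n^{-33K}A_n$.

**Proposition 8.** Let $m\le n\le-1$. If $(\mathrm H_n)$ holds and $A_n\le R_n^{500K}$, then $(\mathrm H_{n+1})$ holds and $A_{n+1}\ge R_n^{-K/5}A_n$.

*Proof.* Write $A,R,a,\sigma$ for $A_n,R_n,a_n,\sigma_n$. Recall that all time intervals have length at most $1$.

*Step 1: rough bounds.* Work on the part of the stage on which $\Psi\le R^{-37K}A$ has held so far. There Lemma 5 gives $\nu\le R^{28K}A$.

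By the definition of the weights,
$$Z_n(t_n^-)\le Z_{n-1}(t_n^-)+R_{n-1}^{-3}E_{n-1}(t_n^-)\le R^{-4}A .$$
Applying Lemma 6 to $Z_n+R^{-4}W_n$ gives
$$W(t)\le R^{-5}A\exp\Big(3\int_{t_n^-}^t\Lambda\Big).$$
So $W\le R^{-305}A$ on the window and $W\le R^{-4K}A$ on the stage. Lemma 5 gives
$$\Psi(t)\le R^{-1}\Big(R^{-33K}A+R^{-32K}\sup_{[t_n^-,t]}W\Big).\tag{23}$$
The right side is at most $R^{-36K-2}A$. By continuity, all these bounds hold on the whole stage.

*Step 2: the outgoing sheet.* On the window, $|Y_1|\ge R^{151}$ for $Y\in S_{n-1}$. By (11) and Step 1,
$$\int\frac{|U|+\nu}{|Y_1|}\,d\rho_{n-1}\le R^{-151}(CR^{3500}W+\nu)\le R^{100}A .$$
Thus (21) gives, throughout the window,
$$|P_{n-1}-A|\le RA,\qquad F_{n-1}\le3A,\qquad F'_{n-1}\le2RA.\tag{24}$$

*Step 3: the incoming sheet before the window.* Set
$$\hat A=\frac{\kappa\,\Gamma_nA}{8\pi a\,\Lambda(t_n)}.$$
By (22), $\hat A\approx R^{100}h_nA=R^{100-K/4}A$. We will show that $A_{n+1}$ is close to $\hat A$.

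On $S_n$ we have $q=0$ at time $t_m^-$. For $t\le t_n^-$ we have $|X_1|\ge R^{2K}$. Integrating first in $(x_2,x_3)$ then gives
$$\|I(\rho_n/|x_1|)\|_\infty\le Ch_n\log^2(R^{-2K}).$$
Integrate (18) along each trajectory, using Lemma 3(b), and then integrate against $\rho_n$. With item 2 of $(\mathrm H_n)$ we obtain
$$E_n(t_n^-)\le R^{-1}h_n\sup_{[t_m^-,t_n^-]}(W+\nu)\le R^{38}\hat A.\tag{25}$$

*Step 4: all other forcing of $S_n$ is negligible.* Work on the part of the stage on which $E_n\le R^{-1}\hat A$ has held so far. Lemmas 3(a) and 6 give
$$W_n\le R^{K+98}e^{\sigma}\hat A,\qquad Z_n\le R^{-11}e^{\sigma/8}A+R^{K+94}e^{\sigma}\hat A.\tag{26}$$
Let $U^{\rm main}$ be the contribution of $\rho_{n-1}$ to $U$ during the window, and let it be zero afterwards. We claim that
$$\int\frac{|U-U^{\rm main}|+\nu}{|X_1|}\,d\rho_n\le R^{20}\hat A.\tag{27}$$

By (11), (12) and (26), the term $\nu$ and the self-interaction of $S_n$ contribute at most $R^{3000}\hat A$.

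By (7) and Lemma 3, all remaining sources lie at distance at least $\ell$ from $S_n$, where $\ell=R^2$ during the window and $\ell=R^{52}$ after it. By (22) and (26), they contribute at most
$$C\ell^{-2}Z_n\int\frac{d\rho_n}{|X_1|}\le\ell^{-2}\big(R^{88}e^{-7\sigma/8}+R^{K/2}\big)\hat A .$$
During the window $e^{-7\sigma/8}\le R^{-44}$, and after it $e^{-7\sigma/8}\le R^{43}$. This proves (27).

*Step 5: the main forcing.* By (20), on the window,
$$\frac{U^{\rm main}(X)}{|X_1|}=-\frac{\kappa a}{|X_1(t_n)|}\int(1+O(\kappa))\,\nabla G(X-Y)\,q(Y)\,d\rho_{n-1}(Y).$$
By (24) and Lemma 7, the first component equals
$$\frac{\kappa A}{8\pi a|X_1(t_n)|}\big(\varphi(\sigma)+\mathrm{err}\big),\qquad|\mathrm{err}|\le4\psi(\sigma)+C\kappa\varphi(\sigma)+C_\kappa Re^{-|\sigma|}.$$
The other components are bounded by the same prefactor times $C_\kappa e^{-|\sigma|}$.

On the window, $dt=d\sigma/\Lambda(t)$ and $\Lambda(t)=(1+O(g))\Lambda(t_n)$. Integrate (21), using (25) and (27). This gives $E_n\le C_\kappa\hat A$, so by continuity Step 4 holds on the whole stage. It also gives
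$$0.9\,\hat A\le A_{n+1}\le F_n(t_{n+1}^-)\le1.1\,\hat A .$$
After the window, $F_n'$ is damped at rate $\Lambda/2$ and its forcing is at most $R^5\hat A$. Hence $F_n'(t_{n+1}^-)\le R^4\hat A$. This proves item 1 of $(\mathrm H_{n+1})$ and the lower bound on $A_{n+1}$.

*Step 6: the remaining items.* On the stage, $e^\sigma\le R^{-K+49.9}$. Also $A\le R^{K/4-101}\hat A$. So (26) gives $Z_n+W_n\le R^{143}\hat A$. Together with Step 1 and $(\mathrm H_n)$, this proves item 2.

Finally, (23) gives $\Psi(t_{n+1}^-)\le R^{-33K+2}\hat A$. Since $R_{n+1}^{-33K}=R^{-33K+33/K}$, item 3 follows. ∎

## 7. Proof of Theorem A

### Starting the cascade

At time $t_m^-$ we have $q=\mu e_1/|X_1|$ on $S_{m-1}$, and $q=0$ on the other components. So $A_m$ is a positive multiple of $\mu$. By Lemma 3(a) and (22), at this time
$$F_{m-1}=A_m,\quad F'_{m-1}=Z_{m-1}=0,\quad W\le R_m^{149}A_m,\quad\Psi\le R_m^{-K}A_m .$$
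With Lemma 5, this proves $(\mathrm H_m)$ whenever $0<A_m\le R_m^{500K}$.

Fix $n\le0$ and take $m<n$. By (F1), the amplitudes $A_j$ are continuous in $\mu$, and they vanish at $\mu=0$. Let $\mu_*$ be the least $\mu>0$ for which $A_j=R_j^{500K}$ for some $j\in[m,n]$.

By Proposition 8, $(\mathrm H_m),\dots,(\mathrm H_n)$ hold for $0<\mu\le\mu_*$. At $\mu_*$, equality for an index $j<n$ would give
$$A_{j+1}\ge R_j^{500K-K/5}>R_{j+1}^{500K},$$
which contradicts the minimality of $\mu_*$. So $A_n=R_n^{500K}$ at $\mu=\mu_*$.

### An odd moment

Let $\phi_n(x)=x_1\chi(|x|/R_n^{75})$, and let $\mu\le\mu_*$. At time $t_n^-$, the sheet $S_{n-1}$ lies in $B_{R_n^{99}}$ and all other mass lies outside $B_{R_n^{52}}$. Moreover $|\xi|\le R_n^{K}$. Since $\rho_{n-1}$ is even in $x_1$,
$$\int\phi_n\big(x-x^0(t_n^-)\big)\,\tilde\rho(t_n^-,x)\,dx=\int|X_1|\,q_1\,d\rho_{n-1}\ge R_n^{151}A_n.\tag{28}$$
The inequality uses $F_{n-1}\le2A_n$ and the fact that, by (20), $|X_1|\approx R_n^{150}$ is constant on $S_{n-1}$ up to a factor $1+2\kappa$.

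By continuity, each value $\theta\in[0,R_n^{501K}]$ of this moment is attained for some $\mu\le\mu_*$. This interval does not depend on $m$. The initial displacement, on the other hand, satisfies
$$W(t_m^-)\le R_m^{500K}\longrightarrow0\qquad(m\to-\infty).\tag{29}$$

### The initial datum

We now show the dependence on $m$ by a superscript. The densities $\rho^{(m)}(t_m^-)$ are nonnegative, even in $x_1$ and $x_2$, and supported in $B_1$. By Lemma 2 and (11), their $L^p$ norms are at most $C'(3-p)^{1/3-\beta}$.

Pass to a subsequence along which they converge weakly in $L^2$ to some $\rho_0$, and along which the bounded points $x^{0,(m)}(t_n^-)$ converge to a point $y_n$ for every $n$. Then $\rho_0$ inherits the properties just listed.

All speeds are bounded uniformly in $m$. So by (9), the driver trajectories with $r_*\le s$ lie, at time $t_m^-$, in a ball about the origin whose radius tends to $0$ as $s\to0$ and $m\to-\infty$. The same holds for the sheets $S_j$ as $j\to-\infty$. The remaining density is bounded uniformly in $m$. Hence $\rho_0$ is bounded outside every neighbourhood of the origin.

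### The solutions

Fix $n\le0$ and $\theta\in[0,R_n^{501K}]$. For each $m<n$ in the subsequence, choose $\mu\le\mu_*$ so that the moment (28) equals $\theta$. Consider the global solutions $\tilde\rho^{(m)}(t_m^-+t)$, $t\ge0$. By (29), their data converge weakly to $\rho_0$.

These solutions are bounded in $L^\infty_t(L^1\cap L^2)$, and their velocities are uniformly bounded. On bounded time intervals they therefore have uniformly bounded supports and are weakly equicontinuous. A further subsequence converges weakly in $L^2$, locally uniformly in time, to some $\rho^\theta$.

Convolution with $G$ is compact from $L^2$ of a ball into $C_{\rm loc}$. So the velocities converge locally uniformly, and $\rho^\theta$ is a distributional solution with datum $\rho_0$. By (F2), it is Lagrangian and renormalized. Since $t_m^-\to0$,
$$\int\phi_n(x-y_n)\,\rho^\theta(t_n^-,x)\,dx=\theta .$$

The weakly continuous solutions $\rho^\theta$, $0\le\theta\le R_n^{501K}$, are thus pairwise distinct at time $t_n^-$. In particular $\rho_0\ne0$. The datum does not depend on $n$, and $t_n^-\to0$ as $n\to-\infty$, so this gives a continuum of distinct solutions on every interval $[0,T_0]$.

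Finally, the symmetry $\rho(t,x)\mapsto c\,\rho(ct,x)$ of (TS) normalizes the mass to $1$. ∎

## References

[BC] H. Bahouri, J.-Y. Chemin, *Équations de transport relatives à des champs de vecteurs non-lipschitziens et mécanique des fluides*, Arch. Rational Mech. Anal. 127 (1994).

[Ch] H. Choi, *Nonuniqueness of solutions to 2D incompressible Euler equations with unbounded vorticity*, arXiv:2610.37653.

[Cob] D. Cobb, *On the well-posedness of a fractional Stokes-transport system*, arXiv:2301.10511.

[Coi] M. P. Coiculescu, *Non-uniqueness of weak solutions to the unforced two-dimensional Euler equations with vorticity in $L^1\cap L^p$*, Parts I and II, arXiv:2610.30655 and arXiv:2611.10211.

[CS] G. Crippa, G. Stefani, *An elementary proof of existence and uniqueness for the Euler flow in localized Yudovich spaces*, Calc. Var. PDE 63 (2024), Article 168.

[DL] R. DiPerna, P.-L. Lions, *Ordinary differential equations, transport theory and Sobolev spaces*, Invent. Math. 98 (1989).

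[E] T. Elgindi, *Finite-time singularity formation for $C^{1,\alpha}$ solutions to the incompressible Euler equations on $\mathbb R^3$*, Ann. of Math. 194 (2021).

[H] R. Höfer, *Sedimentation of inertialess particles in Stokes flows*, Comm. Math. Phys. 360 (2018).

[HQSZ] T. Y. Hou, X. Qin, P. Song, W. Zhang, *Nonuniqueness of the 2D Euler evolutions with $L^1\cap L^p$ vorticity*, arXiv:2610.40553.

[HS] R. Höfer, R. Schubert, *The influence of Einstein's effective viscosity on sedimentation at very small particle volume fraction*, Ann. Inst. H. Poincaré C 38 (2021).

[I] M. Inversi, *Lagrangian solutions to the transport–Stokes system*, arXiv:2303.05797.

[KS] A. Kiselev, V. Šverák, *Small scale creation for solutions of the incompressible two-dimensional Euler equation*, Ann. of Math. 180 (2014).

[M] A. Mecherbet, *On the sedimentation of a droplet in Stokes flow*, Commun. Math. Sci. 19 (2021).

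[MS] A. Mecherbet, F. Sueur, *A few remarks on the transport-Stokes system*, Ann. H. Lebesgue 7 (2024), 1367–1408; theorem numbers as in arXiv:2209.11637.
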